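# The Local Optima Network of the Low Autocorrelation Binary Sequences Problem Has Exponential Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enumeration and sampling have long indicated that the low autocorrelation binary sequences problem has exponentially many local optima. We prove this. For every sufficiently large length $N$, the number of one-flip local minima lies between $\mathrm e^{cN}$ and $2^N\mathrm e^{-cN}$, where $c>0$ is an absolute constant. Exponentially many of these minima are strong traps: every flip raises their energy by at least $N/5$, their self-loop weight in the local optima network is close to one, and no short path in the network leads from them to a global optimum. The lower bound combines the recent theorem on ultraflat Littlewood polynomials with an explicit sequence of length 15 and a randomized procedure that controls all the local fields simultaneously.

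## 1 Introduction

The autocorrelations, the *energy* and the *merit factor* of a sequence $x=(x_0,\dots,x_{N-1})\in\{-1,+1\}^N$ are
$$
C_k(x)=\sum_{i=0}^{N-1-k}x_ix_{i+k},\qquad E(x)=\sum_{k=1}^{N-1}C_k(x)^2,\qquad F(x)=\frac{N^2}{2E(x)}.
$$
Minimizing $E$ is the low autocorrelation binary sequences (LABS) problem. In statistical mechanics it is the ground state problem of the Bernasconi model [1], a four-spin system without quenched disorder.

The most basic measure of the ruggedness of this landscape is its number of local minima. De Oliveira, Fontanari and Stadler [2] sampled lengths up to 70 and fitted a law $\mathrm e^{\alpha N}$ with $\alpha\approx0.463$. Ferreira, Fontanari and Stadler [3] found $\alpha\approx0.453$ by enumeration up to length 30. They also calculated $\alpha=0.4394$ for a disordered mean-field approximation. Tomassini [4] constructed the complete local optima networks (LONs) up to length 24 and obtained $\alpha\approx0.475$. His explanation of the difficulty of LABS rests on this growth, together with measurements of self-loop weights, basins and path lengths.

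To our knowledge, exponential growth has not been proved for the LABS energy itself. The usual calculation averages over random couplings, and LABS has none. Here we prove that the number of local minima is exponentially large, and also that it is an exponentially small fraction of $2^N$.

Apart from standard inequalities, we use one outside result, Theorem 1 of a recent preprint of OpenAI [5]. It is needed for the lower bound but not for the upper bound.

**Theorem A** [5]. *For every $\varepsilon\in(0,1)$ and all sufficiently large $n$, there are signs $a_0,\dots,a_{n-1}$ such that $(1-\varepsilon)\sqrt n\le|\sum_j a_jz^j|\le(1+\varepsilon)\sqrt n$ whenever $|z|=1$.*

Section 2 recalls the LON model and expresses the cost of a flip through local fields. Section 3 introduces the norms in which errors in these fields are measured. Section 4 states and proves the results, and Section 5 concludes.

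## 2 Local Optima Networks and Local Fields

Let $\Delta_i(x)$ be the change in $E$ when $x_i$ is flipped. A sequence is a *local minimum* if $\Delta_i(x)\ge0$ for all $i$. Let $V_N$ be the set of local minima of length $N$.

The LON with escape radius $D$ has vertex set $V_N$ [4, 6]. Choose a uniformly random sequence within Hamming distance $D$ of $x\in V_N$ and run best-improvement descent from it. The weight $w_{xx'}$ is the probability of ending at $x'$, and the directed edge from $x$ to $x'$ is present when $w_{xx'}>0$.

**Notation.** Let $n$ be a large integer and $L=100n$. Vectors are real and indexed by $\mathbb Z_L$, and $|x|_p$ is the $\ell^p$ norm. We put $\hat x(z)=\sum_i x_iz^i$ and write $\|\hat x\|_p$ for the $L^p$ norm under the uniform probability measure on the $L$-th roots of unity $\mathrm e^{\mathrm i\omega}$. Constants implied by $O(\cdot)$ and $\lesssim$ are absolute.

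A *state* is a vector supported in $[0,16n)$ with entries in $[-1,1]$. For $0\le j<n$, *column $j$* consists of the sites $j+hn$ with $0\le h\le15$. Define vectors $T(u,v,w)$, $G(x)$ and $H(x)$ by
$$
\hat T=\hat u\,\hat v\,\overline{\hat w}/n,\qquad G(x)=T(x,x,x),\qquad \hat H=\hat x^2/n .
$$
We call $G_i(x)$ the *local field* at site $i$. For a binary sequence of length $N\le16n$,
$$
2E(x)+N^2=\|\hat x\|_4^4=n\langle x,G(x)\rangle. \tag{1}
$$
Replacing $\hat x$ by $\hat x-2x_iz^i$ and expanding gives
$$
\frac{\Delta_i(x)}{4n}=\frac{2(N-1)}n-x_iG_i(x)+H_{2i}(x). \tag{2}
$$

Using Theorem A, fix for each $n$ a sign vector $a$ of length $n$ with $|\hat a|/\sqrt n\to1$ uniformly on the unit circle. The following fact is a variant of Erdélyi's theorems on the angular speed and near-orthogonality of ultraflat polynomials [7]. We include a proof of the form we need.

**Lemma 1.** $|H(a)|_\infty\to0$.

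*Proof.* Put $A(\theta)=\hat a(\mathrm e^{\mathrm i\theta})/\sqrt n$ and $\varsigma=\operatorname{Im}(A'/A)/n$. For any points $\theta_n$, the entire functions $t\mapsto A(\theta_n+t/n)/A(\theta_n)$ are eventually bounded by $2\mathrm e^{|\operatorname{Im}t|}$. Every locally uniform limit $f$ satisfies $f(t)\overline{f(\bar t)}=1$, so it has no zeros. By Hadamard's theorem, $f(t)=\mathrm e^{\mathrm i\lambda t}$ with $\lambda$ real. By compactness,
$$
A(\theta+t/n)=\mathrm e^{\mathrm it\varsigma(\theta)}A(\theta)+o(1),
$$
uniformly in $\theta$ and in bounded $t$.

Multiply by $\overline{A(\theta)}$ and average over $\theta$. The mean of $\mathrm e^{\mathrm it\varsigma}$ is then $n^{-1}\sum_{j<n}\mathrm e^{\mathrm itj/n}+o(1)$. Hence the distribution of $\varsigma$ tends to the uniform distribution on $[0,1]$.

Now $H_m(a)$ is the mean of $A(\theta)^2\mathrm e^{-\mathrm im\theta}$. Translate $\theta$ by $t/n$ and average over $t\in[0,R]$. This bounds $|H_m(a)|$ by the mean of $\min\{1,2/(R|2\varsigma-m/n|)\}$ plus $o(1)$. That is $O(R^{-1/2})+o(1)$ uniformly in $m$, and $R$ is arbitrary. ∎

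## 3 Error Metrics

An error in the local fields is harmless if all its entries are small. We shall see that an error can be cancelled if its Fourier transform is uniformly small. The norms below combine these two properties.

**Spectral norm.** Put $\|q\|_S=\|\hat q\|_\infty/\sqrt n$. Then $|q|_\infty\le|q|_2\le\sqrt n\|q\|_S$. Entrywise products satisfy $\|\widehat{gq}\|_p\le\|\hat g\|_1\|\hat q\|_p$. If $g_i=\chi(i/n)$ for a fixed $C^1$ function $\chi$ of period 100, then $\|\hat g\|_1=O(1)$, because the Fourier series of $\chi$ converges absolutely.

**Splitting norm.** Given tolerances $t=(t_i)$ and $0<\rho\le1$, let $\|y\|_{t,\rho}$ be the least $\lambda$ for which
$$
y=r+q,\qquad |r_i|\le\lambda t_i\ \text{ for all } i,\qquad \|q\|_S\le\lambda\rho .
$$
We write $\|y\|_{1,\rho}$ when every $t_i$ equals 1.

**Multipliers.** A *multiplier* is a real linear map of the form $\widehat{\mathcal M\xi}=M_1\hat\xi+M_2\overline{\hat\xi}$. Its size is $\|\mathcal M\|=\|M_1\|_{12}+\|M_2\|_{12}$. The derivative $G'(x)$ is the multiplier with $M_1=2|\hat x|^2/n$ and $M_2=\hat x^2/n$.

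A random vector $\xi$ is *$\sigma$-subgaussian* if $\mathbb E\exp\langle w,\xi\rangle\le\exp(\sigma^2|w|_2^2/2)$ for all $w$. The next lemma shows that filtered subgaussian noise can be split without any loss in $n$. Its proof uses Maurey's empirical method and chaining, tools applied to Fourier matrices in [8].

**Lemma 2.** *Let $\xi$ be $\sigma$-subgaussian and $y=\mathcal M\xi$.*

*(a) If $\sigma=O(1)$, $\|\mathcal M\|=O(1)$ and all $t_i\ge\rho$, then*
$$
\mathbb E\|y\|_{t,\rho}\lesssim1+\rho^{-6}\Big(\frac1n\sum_i\mathbb E(|y_i|-t_i)_+^2\Big)^{1/2}.
$$

*(b) In general, $\mathbb E\|y\|_{1,\rho}\lesssim\sigma\|\mathcal M\|\sqrt{\log(2/\rho)}$.*

*Proof.* (a) By duality, $\|y\|_{t,\rho}=\sup_{w\in W}\langle w,y\rangle$, where
$$
W=\Big\{w:\ \sum_i t_i|w_i|+\rho\sqrt n\,\|\hat w\|_1\le1\Big\}.
$$
For $w\in W$ we have $|w|_1\le\rho^{-1}$ and $|w|_\infty\le\rho^{-1}n^{-1/2}$, so $|w|_2\le\rho^{-1}n^{-1/4}$. Moreover, $\rho\sqrt n\,w$ is a convex combination of the $4L$ vectors $(\pm2\cos\omega i)_i$ and $(\pm2\sin\omega i)_i$.

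Let $1\le k\le L$ and $\alpha=k/L$. Sample $k$ terms independently from this convex combination and take fourth moments. Some average of $k$ of the $4L$ vectors is then within $O(n^{1/4}k^{-1/2})$ of $\rho\sqrt n\,w$ in $\ell^4$. Classifying $w$ by this average divides $W$ into at most $(5\mathrm e/\alpha)^k$ classes. Since $|u|_2\le|u|_1^{1/3}|u|_4^{2/3}$, each class has Euclidean diameter $O(d_k)$, where
$$
d_k=\rho^{-1}n^{-1/2}\alpha^{-1/3}.
$$
Let $\pi_kw\in W$ be a fixed representative of the class of $w$, and set $\pi_{1/2}w=0$.

For $\lambda\ge1$, retain $M_1$ and $M_2$ only where their moduli are at most $\lambda$. This writes $y$ as an $O(\lambda)$-subgaussian vector plus a remainder. By Parseval's identity and the $L^{12}$ bound, the remainder has expected Euclidean norm $O(\lambda^{-5}\sqrt n)$. For $k$ a power of two, take $\lambda=\alpha^{-1/12}$ to obtain
$$
\mathbb E\sup_{w\in W}\langle\pi_kw-\pi_{k/2}w,y\rangle
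\lesssim d_k\Big(\lambda\sqrt{k\log(2/\alpha)}+\lambda^{-5}\sqrt n\Big)
\lesssim\rho^{-1}\alpha^{1/13}.
$$
The sum over powers of two $k\le\rho^{13}L$ is $O(1)$.

Let $u=w-\pi_kw$ for the last such $k$, or $u=w$ if there is none. In both cases $|u|_2\lesssim\rho^{-6}n^{-1/2}$ and $\sum_i t_i|u_i|\le2$. The inequality $\langle u,y\rangle\le2+|u|_2\,|(|y|-t)_+|_2$ finishes the proof.

(b) Normalize so that $\sigma=\|\mathcal M\|=1$. Each $y_i$ is then 1-subgaussian. Apply (a) with every $t_i$ equal to a large constant times $\sqrt{\log(2/\rho)}$. ∎

**Column noise.** Let $1/n\le\epsilon\le1$. A *column noise of intensity $\epsilon$* is a sum $\xi=\sum_j\xi^j$ of independent centered vectors. Here $\xi^j$ is supported on column $j$, its entries are bounded by 2, and $\sum_j\mathbb E|\xi^j|_2^2\lesssim\epsilon n$. Such a vector is $O(1)$-subgaussian. Rosenthal's inequality gives
$$
\big(\mathbb E\|\hat\xi\|_{24}^{24}\big)^{1/24}\lesssim\sqrt{\epsilon n}. \tag{3}
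$$

**Lemma 3.** *Let $x$ be a state with $\|\hat x\|_{24}\le20\sqrt n$, and let $\xi$ be a column noise of intensity $\epsilon$. Then*
$$
\mathbb E\|G(x+\xi)-G(x)-G'(x)\xi\|_{1,\rho}\lesssim\sqrt{\epsilon\log(2/\rho)}.
$$

*Proof.* The vector equals $2T(x,\xi,\xi)+T(\xi,\xi,x)+T(\xi,\xi,\xi)$. Expand each $\xi$ by columns. The terms with a repeated column contribute $O(n^{-1}\sum_j|\xi^j|_2^2)$ in $\ell^\infty$, and this has expectation $O(\epsilon)$.

For the other terms, assign the columns independently and uniformly to three groups, with sums $\xi_{(1)},\xi_{(2)},\xi_{(3)}$. The terms with distinct columns add up to the average, over assignments, of
$$
18\,T(x,\xi_{(2)},\xi_{(3)})+9\,T(\xi_{(2)},\xi_{(3)},x)+27\,T(\xi_{(1)},\xi_{(2)},\xi_{(3)}).
$$
Given the assignment and the first two groups, this is a multiplier applied to $\xi_{(3)}$. By (3) and Hölder's inequality, the multiplier has expected size $O(\sqrt\epsilon)$. Apply Lemma 2(b). ∎

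## 4 Results

**Theorem 1.** *There is a constant $c>0$ such that, for all sufficiently large $N$,*
$$
\mathrm e^{cN}\le|V_N|\le2^N\mathrm e^{-cN}.
$$

The lower bound follows from a more precise statement.

**Theorem 2.** *Fix $D\ge1$ and $\eta>0$. There is $c=c(D,\eta)>0$ such that, for all sufficiently large $N$, at least $\mathrm e^{cN}$ sequences $x$ of length $N$ have all the following properties:*

*(a) $\Delta_i(x)\ge N/5$ for every $i$;*

*(b) $|F(x)-75/26|\le\eta$;*

*(c) in the LON of radius $D$, $w_{xx}\ge1-\eta$;*

*(d) no directed path with at most $1/\eta$ edges leads from $x$ to a global optimum.*

The construction starts from the Kronecker product of $a$ with a sequence $Z$ of length 15. To leading order its columns do not interact, and each column can take several stable forms. Changing a small positive fraction of the columns therefore gives exponentially many candidates.

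The difficulty is that the remaining errors in the local fields are small only at most sites, whereas a local minimum must be stable at every site. We use further, successively sparser, sets of columns to cancel the part of the error responsible for the exceptional sites.

### 4.1 A Seed with Several Stable Forms

We identify short sequences with their polynomials. Let
$$
Z=(+,+,-,+,+,-,+,-,-,-,-,+,+,+,-),
$$
extended by $Z_{15}=0$. Write $c_k=C_{|k|}(Z)$. Then $c_k=0$ for odd $k$, and
$$
(c_0,c_2,\dots,c_{14})=(15,-1,-5,-1,-1,-1,3,-1).
$$
Put $\Phi_h=\sum_lc_{h-l}Z_l$. For a sign sequence $Y$ of length 15 or 16, define its *margins* by
$$
\gamma_h(Y)=30-Y_h\sum_lc_{h-l}(2Y_l-Z_l)=Y_h\Big(\Phi_h-2\sum_{l\ne h}c_{h-l}Y_l\Big). \tag{4}
$$
Let
$$
u_1=1+z^4+z^6,\qquad u_2=z^8+z^{10}+z^{14},\qquad u_3=z^5+z^7+z^9,
$$
and put $U_1=-2u_1$, $U_2=2u_2$, $U_3=2u_3$. Each $Z+U_b$ is obtained from $Z$ by three flips. Substitution in (4) gives the following margins, all of which are positive.

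| $h$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Phi_h$ | 16 | 23 | −24 | 19 | 16 | −17 | 24 | −25 | −24 | −17 | −16 | 19 | 24 | 23 | −16 | −1 |
| $\gamma_h(Z)$ | 14 | 7 | 6 | 11 | 14 | 13 | 6 | 5 | 6 | 13 | 14 | 11 | 6 | 7 | 14 | |
| $\gamma_h(Z+U_1)$ | 10 | 7 | 34 | 11 | 10 | 13 | 2 | 5 | 34 | 13 | 42 | 11 | 10 | 7 | 26 | |
| $\gamma_h(Z+U_2)$ | 26 | 7 | 10 | 11 | 42 | 13 | 34 | 5 | 2 | 13 | 10 | 11 | 34 | 7 | 10 | |
| $\gamma_h(Z+U_3)$ | 14 | 35 | 6 | 39 | 14 | 11 | 6 | 3 | 6 | 11 | 14 | 39 | 6 | 35 | 14 | |
| $\gamma_h(Z+z^{15})$ | 14 | 9 | 6 | 5 | 14 | 11 | 6 | 3 | 6 | 11 | 14 | 21 | 6 | 9 | 14 | 1 |

The last row will handle lengths not divisible by 15.

We also need the cubic interactions of the three modifications to reach every position of a column. For $\beta=(b_1,b_2,b_3)\in\{1,2,3\}^3$, let
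$$
Q_\beta(z)=U_{b_1}(z)U_{b_2}(z)U_{b_3}(1/z).
$$

**Lemma 4.** *For each $0\le h\le15$ there are real numbers $\lambda_{\beta dh}$ such that $\sum_\beta\sum_{d=0}^1\lambda_{\beta dh}z^dQ_\beta(z)$ agrees with $z^h$ in the coefficients of $z^0,\dots,z^{15}$.*

*Proof.* The reflection $u(z)\mapsto z^{14}u(1/z)$ exchanges $u_1$ and $u_2$ and fixes $u_3$. Up to nonzero factors, the $Q_\beta$ are therefore the Laurent polynomials $P_{abc}=z^{-14}u_au_bu_c$. Each has exponents of a single parity. The family $\{P_{abc},zP_{abc}\}$ is invariant under the reflection $h\mapsto15-h$ of exponents, which exchanges parities. So it suffices to span the even positions.

The coefficients of $z^0,z^2,\dots,z^{14}$ in eight members of the family are:

| Row | Polynomial | Coefficients |
|---|---|---|
| $R_1$ | $zP_{123}$ | 1 2 3 5 5 5 3 2 |
| $R_2$ | $P_{122}$ | 0 1 2 2 5 5 3 5 |
| $R_3$ | $P_{233}$ | 0 0 1 3 5 6 5 4 |
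| $R_4$ | $zP_{333}$ | 0 1 3 6 7 6 3 1 |
| $R_5$ | $zP_{223}$ | 0 0 0 0 1 3 4 5 |
| $R_6$ | $P_{222}$ | 0 0 0 0 0 1 3 3 |
| $R_7$ | $P_{111}$ | 3 3 1 0 0 0 0 0 |
| $R_8$ | $P_{112}$ | 5 3 5 5 2 2 1 0 |

Modulo 2, the rows $R_1,\ R_2,\ R_3,\ R_2+R_3+R_4,\ R_5,\ R_6$ have their first nonzero entries in places $1,\dots,6$. Also,
$$
R_1+R_3+R_4+R_5+R_7\equiv00000010,\qquad R_1+R_2+R_8\equiv00000011 .
$$
The determinant is therefore odd. ∎

### 4.2 Steering the Local Fields

Let $I=\{0,\dots,15n+14\}$. The next lemma cancels, in expectation, any error of small spectral norm. It uses three random signals that are pairwise independent but have a prescribed triple correlation.

**Lemma 5.** *Let $\epsilon\ge n^{-1/10}$ be smaller than a suitable absolute constant. Let $J_1,J_2,J_3\subset[0,n)$ be disjoint sets with*
$$
\|\hat{\mathbf 1}_{J_b}-\epsilon\hat{\mathbf 1}_{[0,n)}\|_\infty\le\sqrt n\log n. \tag{5}
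$$
*Let $x$ be a state and let $\|q\|_S\le\epsilon^7$. There is a centered random vector $v$, equal to $\zeta_jU_b$ on each column $j\in J_b$ and zero elsewhere, such that:*

*(a) $|\zeta_j|\le27\epsilon$, and $|\mathbb E\zeta_j\zeta_{j'}|\lesssim\epsilon^2/n$ for $j\ne j'$;*

*(b) $v$ is a smooth $O(\epsilon)$-Lipschitz function of a standard Gaussian vector;*

*(c) on $I$, we have $\mathbb EG(x+v)-G(x)=-q+r+q'$, where $|r|_\infty\lesssim\epsilon^2$ and $\|q'\|_S\lesssim\epsilon^3n^{-1/2}\log n$.*

*Proof.* **Three signals.** Let $f$ be a vector with $\|f\|_S\le1$. Independently for each of the $L$ frequencies $\omega$, take three independent random variables $\vartheta^1_\omega,\vartheta^2_\omega,\varphi_\omega$. The first two are uniform on $[0,2\pi]$. The third is uniform on an interval, possibly a point, chosen so that
$$
\mathbb E\,\mathrm e^{\mathrm i\varphi_\omega}=\hat f(\mathrm e^{\mathrm i\omega})/\sqrt n .
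$$
Set $\vartheta^3_\omega=\vartheta^1_\omega+\vartheta^2_\omega+\varphi_\omega$ and
$$
g^p_j=\sqrt{2/L}\,\sum_\omega\cos(\omega j+\vartheta^p_\omega),\qquad p=1,2,3.
$$
The vectors $g^1,g^2,g^3$ are pairwise independent. Each is symmetrically distributed and has identity covariance. Fourier inversion gives
$$
\mu:=\mathbb E\,g^1_jg^2_kg^3_l=\frac{f_{j+k-l}}{\sqrt{2Ln}}=O(n^{-1/2}).
$$

For signs $\sigma_1,\sigma_2,\sigma_3$, the variable $\sigma_1g_j^1+\sigma_2g_k^2+\sigma_3g_l^3$ is a sum of $L$ independent centered terms of size $O(L^{-1/2})$. Its variance is 3 and its third moment is $6\sigma_1\sigma_2\sigma_3\mu$. Expanding each factor of its characteristic function at 1 to third order gives the value
$$
\mathrm e^{-3/2}(1-\mathrm i\sigma_1\sigma_2\sigma_3\mu)+O(1/n).
$$
Hence, with $\kappa=\mathrm e^{-3/2}/\sqrt{200}$,
$$
\mathbb E\sin g^1_j\sin g^2_k\sin g^3_l=\kappa f_{j+k-l}/n+O(1/n). \tag{6}
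$$
The same expansion gives $\mathbb E\cos(g^p_j\pm g^p_{j'})=\mathrm e^{-1}+O(1/n)$ for $j\ne j'$. Thus $\mathbb E\sin g_j^p\sin g^p_{j'}=O(1/n)$.

**The vector $v$.** For each $\beta$, take an independent triple $g^{\beta,p}$ built from a vector $f^\beta$ to be chosen below. For $j\in J_b$ put
$$
\zeta_j=\epsilon\sum_{(\beta,p):\ b_p=b}\sin g_j^{\beta,p}.
$$
The sum has 27 terms, and (a) follows. The map from phases to a signal is $\sqrt2$-Lipschitz. A uniform variable on a bounded interval is a smooth Lipschitz function of a Gaussian. This proves (b).

**The mean field.** In $\mathbb EG(x+v)-G(x)$, the linear term vanishes. By (a), the quadratic terms have entries $O(\epsilon^2)$. By independence and symmetry, the only cubic terms that survive contain all three signals of a single $\beta$. The error term in (6) contributes entries $O(\epsilon^3)$.

Consider terms in which signal 2 occupies the conjugated position of $T$. With $m=j+l-k$ fixed, we have $f_{j+k-l}=f_{2j-m}$. These terms therefore have entries $O(\epsilon^3|f^\beta|_1/n)=O(\epsilon^3)$. The same holds for signal 1.

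The remaining terms have transform
$$
2\kappa\epsilon^3\sum_\beta Q_\beta(z^n)\sum_m\frac{\mathcal N_\beta(m)}{n^2}f^\beta_mz^m,
$$
where $\mathcal N_\beta(m)$ counts the solutions of $j+k-l=m$ in $J_{b_1}\times J_{b_2}\times J_{b_3}$.

Let $\mathcal N(m)$ count the solutions in $[0,n)^3$. By (5), Cauchy–Schwarz and Parseval,
$$
\|\hat{\mathcal N}_\beta-\epsilon^3\hat{\mathcal N}\|_1\le3n^{3/2}\log n .
$$
Replacing $\mathcal N_\beta$ by $\epsilon^3\mathcal N$ thus produces an error of the size allowed for $q'$.

Next, $\mathcal N(m)/n^2=\nu(m/n)+O(1/n)$, where $\nu$ is the density of $X_1+X_2-X_3$ for independent uniform variables on $[0,1]$. This density is $C^1$ and is positive on $(-1,2)$. Up to permitted errors, we are left with
$$
2\kappa\epsilon^6\sum_\beta Q_\beta(z^n)\sum_m\nu(m/n)f_m^\beta z^m. \tag{7}
$$

**The choice of $f^\beta$.** Fix a smooth function $\psi$, supported in $[-3/4,3/4]$, with $\sum_{h\in\mathbb Z}\psi(u-h)=1$. For $-n<m<2n$ put
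$$
f^\beta_m=-\frac1{2\kappa\epsilon^6}\sum_{d=0}^1\sum_{h=0}^{15}\lambda_{\beta dh}\frac{\psi(m/n-d)}{\nu(m/n)}\,q_{m+(h-d)n},
$$
and put $f^\beta_m=0$ elsewhere. Shifts and fixed $C^1$ factors are bounded in the spectral norm. So $\|f^\beta\|_S\lesssim\epsilon$, which is at most 1 for small $\epsilon$.

By Lemma 4, expression (7) equals
$$
-\sum_{h=0}^{15}z^{hn}\sum_m\psi(m/n)q_{m+hn}z^m,
$$
plus terms supported in $[-15n,-n/4]\cup[15n+n/4,30n]$. On $I$, its coefficients are those of $-q$. ∎

### 4.3 LON Sizes: Lower Bound

We prove parts (a) and (b) of Theorem 2. Let $n=\lfloor N/15\rfloor$. Fix a small constant $\epsilon_1>0$ and then take $n$ large. Implied constants do not depend on $\epsilon_1$.

Put $\epsilon_{k+1}=\epsilon_k^2$ for $k\ge1$, and let $K$ be the first index with $\epsilon_K<n^{-1/25}$. Then $\epsilon_K\ge n^{-2/25}$ and $K=O(\log\log n)$. For convenience, set $\epsilon_0=\epsilon_1$.

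**The residual field.** Let $\hat s=\hat a(z)Z(z^n)$, and define $y(x)$ by
$$
\hat y=\widehat{G(x)}-|Z(z^n)|^2(2\hat x-\hat s).
$$
Suppose that $x$ is a binary sequence of length $N$ whose column $j$ equals $a_jY$. For $i=j+hn$, equations (2) and (4) give
$$
\frac{\Delta_i(x)}{4n}=\gamma_h(Y)-x_iy_i(x)+H_{2i}(x)+O(1/n). \tag{8}
$$
It suffices to use only the columns in the table of margins while making $y$ small on $I$ and $H$ small everywhere.

**The construction.** Let $Z_*=Z+\frac12\big(\sum_{k=1}^K\epsilon_k\big)(U_1+U_2+U_3)$. Start from the fractional state $x^0$ with $\hat x^0=\hat a(z)Z_*(z^n)$.

At stage 0, label the columns independently. For $1\le k\le K$ and $b\in\{1,2,3\}$, a column receives the label $(k,b)$ with probability $\epsilon_k$. Otherwise it receives no label. Let $J_{k,b}$ be the set of columns labelled $(k,b)$, and let $J^k=\bigcup_bJ_{k,b}$. Set column $j\in J_{k,b}$ to $a_j(Z+U_b/2)$, and set each unlabelled column to $a_jZ$. This move adds to $x^0$ a column noise of intensity $\epsilon_0$.

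Each stage $k=1,\dots,K$ makes two moves, both confined to $J^k$.

1. *Steering.* Add the vector of Lemma 5 for the sets $J_{k,b}$, with $\epsilon=\epsilon_k$ and a target $q$ specified below. Column $j\in J_{k,b}$ becomes $a_j(Z+p_jU_b)$ with $1/4\le p_j\le3/4$.
2. *Rounding.* Independently replace each $p_j$ by 1 with probability $p_j$ and by 0 otherwise. This adds a column noise of intensity $\epsilon_k$.

We shall fix a suitable outcome of each move before making the next.

**Influences.** The derivative $y'(x)$ is the multiplier with
$$
M_1=2\big(|\hat x|^2/n-|Z(z^n)|^2\big),\qquad M_2=\hat x^2/n .
$$
Let $m$ and $m'$ be the coefficient vectors of
$$
(|\hat a|^2/n-1)|Z_*(z^n)|^2\qquad\text{and}\qquad Z_*(z^n)^2\,\hat a^2/n .
$$
Both have bounded Euclidean norm. By ultraflatness and Lemma 1, both have entries $o(1)$. At $x^0$, the coefficient vector of $M_2$ is $m'$, and that of $M_1$ is $2m$ plus terms $O(\epsilon_1)$ at multiples of $n$.

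For a site $i\in\mathbb Z_L$ and a column $j$, define
$$
\ell_{ij}=\sqrt{\epsilon_1}\,\mathbf 1[i\equiv j\ (\mathrm{mod}\ n)]+\sum_{h=0}^{15}\big(2|m_{i-j-hn}|+|m'_{i+j+hn}|\big).
$$
These numbers are deterministic. They satisfy $\ell_{ij}\le2\sqrt{\epsilon_1}$ and $\sum_j\ell_{ij}^2=O(1)$.

**Properties of the labels.** Put $\tau_k=\epsilon_k^{1/4}$. Call site $i$ *regular at level* $k\ge1$ if both of the following hold:

- at most 400 columns $j\in\bigcup_{l\ge k}J^l$ have $\ell_{ij}>\tau_k$;
- the sum of $\ell_{ij}^2$ over the columns $j\in J^k$ with $\ell_{ij}\le\tau_k$ is at most $\tau_k$.

Only $O(\tau_k^{-2})$ columns have $\ell_{ij}>\tau_k$. So the first condition fails with probability $O((\epsilon_k\tau_k^{-2})^{400})=O(\epsilon_k^{200})$. By the exponential Markov inequality with parameter $\tau_k^{-2}$, the second fails with probability $O(\exp(-1/\tau_k))$.

Call a site *exceptional at stage $k$* if it is irregular at some level $l\ge k$. By the inequalities of Markov and Hoeffding, the following hold together with probability $1-O(\epsilon_1)-o(1)$:

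- for every $k\ge1$, at most $\epsilon_k^{190}n$ sites are exceptional at stage $k$;
- every $J_{k,b}$ satisfies (5) with $\epsilon=\epsilon_k$, so that $2\epsilon_kn\le|J^k|\le4\epsilon_kn$;
- the first 14 columns are unlabelled.

**Tolerances.** Put $t_{k,i}=\epsilon_k^{1/16}$ if $k=0$ or if $i$ is exceptional at stage $k$. Otherwise put
$$
t_{k,i}=\epsilon_k^{1/16}+2\sum_{j\in J^k,\ \ell_{ij}>\tau_k}\ell_{ij}.
$$
We claim that every site satisfies
$$
\sum_{k=0}^Kt_{k,i}\lesssim\epsilon_1^{1/16}. \tag{9}
$$
Indeed, the stages $k\ge1$ at which $i$ is not exceptional form a final segment $k\ge k_0$, possibly empty. For each column $j$ occurring in one of the sums, let $l\ge k_0$ be the least level with $\ell_{ij}>\tau_l$. By regularity, at most 400 columns correspond to a given $l$. Each has $\ell_{ij}\le\tau_{l-1}$ if $l>k_0$, and $\ell_{ij}\le2\sqrt{\epsilon_1}$ if $l=k_0$. Their total is $O(\tau_1)$, which proves (9).

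**Good moves.** Consider a move $x\mapsto x+\xi$ at stage $k$, and write $\epsilon=\epsilon_k$ and $\rho=\epsilon^{15}$. For a large absolute constant $B$, call the move *good* if it has the following three properties.

(A) $\|\hat\xi\|_{24}\le B\sqrt{\epsilon n}$.

(B) The coefficient vectors of $|\hat x|^2/n$ and $\hat x^2/n$ change by at most $Bn^{-1/4}$ in $\ell^4$, apart from additional changes of at most $B\epsilon$ in the coefficients of $|\hat x|^2/n$ at multiples of $n$.

(C) $\|y(x+\xi)-y^*\|_{t_k,\rho}\le B$. Here $y^*=\mathbb Ey(x+\xi)$ for a steering move, and $y^*=y(x)$ for any other move.

**Lemma 6.** *The move at stage 0 is good with probability at least $1/2$. Each later move is good with probability at least $1/2$, provided the labels have the properties above and all preceding moves were good.*

*Proof.* We bound the expectation of each relevant quantity by an absolute constant times its permitted scale. Markov's inequality then determines $B$. For small $\epsilon_1$, property (A) of the earlier moves ensures $\|\hat x\|_{24}\le20\sqrt n$. In particular, $\|y'(x)\|=O(1)$.

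For (A), use (3) for column noise. For steering, use Gaussian concentration and Lemma 5(b).

For (B), each coefficient changes by $O(1/n)$ when one column changes. It is also $O(n^{-1/2})$-Lipschitz on the set of states. By the bounded differences inequality or Gaussian concentration, its fourth central moment is $O(n^{-2})$. Summing over the $L$ coefficients gives the scale $n^{-1/4}$.

The mean changes are the coefficients of $\mathbb E|\hat\xi|^2/n$ and $\mathbb E\hat\xi^2/n$. Covariances between different columns are $O(1/n)$, and a congruence $2j\equiv i\pmod n$ has at most two solutions. So the mean changes are $O(1/n)$, except that those of $|\hat x|^2/n$ at multiples of $n$ are $O(\epsilon)$.

For (C) in a steering move, we use the Maurey–Pisier inequality [9]. For a smooth map $\Psi$ with values in a finite-dimensional normed space, and independent standard Gaussian vectors $g,\tilde g$, it states that
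$$
\mathbb E\|\Psi(g)-\mathbb E\Psi(g)\|\le\frac\pi2\,\mathbb E\|\Psi'(g)\tilde g\| .
$$
Take $\Psi(g)=y(x+v(g))$. Given $g$, the vector $\Psi'(g)\tilde g$ is the multiplier $y'(x+v)$ applied to an $O(\epsilon)$-subgaussian vector. This multiplier has expected size $O(1)$. Lemma 2(b) bounds the right side by $O(\epsilon\sqrt{\log(2/\rho)})$ in the norm $\|\cdot\|_{1,\rho}$. This suffices because $t_{k,i}\ge\epsilon^{1/16}$.

For (C) in the other moves, Lemma 3 bounds the nonlinear part of $y(x+\xi)-y(x)$ in the same way. By Lemma 2(a), it remains to prove
$$
\sum_i\mathbb E\big(|(y'(x)\xi)_i|-t_{k,i}\big)_+^2\lesssim\rho^{12}n=\epsilon^{180}n. \tag{10}
$$

At stage 0, the entry $(y'(x)\xi)_i$ is a sum of independent centered terms of size $O(\sqrt\epsilon)$ and total variance $O(\epsilon)$. Bernstein's inequality gives (10).

Now let $k\ge1$. The rows of $y'(x)$ have bounded Euclidean norm, so the exceptional sites contribute $O(\epsilon^{190}n)$. By property (B) of the earlier moves, we can write $y'(x)=\Lambda+\Lambda'$, where
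$$
\sum_{h=0}^{15}|\Lambda_{i,j+hn}|\le\ell_{ij}
$$
and each row of $\Lambda'$ has $\ell^4$ norm $O(Bkn^{-1/4})$. By Cauchy–Schwarz, a row of $\Lambda'$ restricted to the columns in $J^k$ has squared Euclidean norm $O(B^2k^2\sqrt\epsilon)$. This is at most $\tau_k$ when $\epsilon_1$ is small.

At a nonexceptional site, the contribution of $\Lambda$ from the columns with $\ell_{ij}>\tau_k$ is at most $t_{k,i}-\epsilon^{1/16}$ in absolute value. By regularity and Hoeffding's lemma, the rest of $(y'(x)\xi)_i$ is $O(\epsilon^{1/8})$-subgaussian. Its expected squared excess over $\epsilon^{1/16}$ is $O(\epsilon^{180})$. This proves (10). ∎

**Tracking the error.** Choose labels that have the stated properties and make stage 0 good. Choose a good outcome at every later move. We maintain a decomposition $y(x)=r+q$ on $I$.

By ultraflatness, $y(x^0)$ is a vector with entries $O(\epsilon_1)$ plus a vector of spectral norm $o(1)$. After stage 0, property (C) therefore gives
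$$
|r|_\infty\lesssim\epsilon_1^{1/16},\qquad \|q\|_S\le B\epsilon_1^{15}+o(1)\le\epsilon_1^7 .
$$

Suppose stage $k$ begins with $\|q\|_S\le\epsilon_k^7$, and use this $q$ as the steering target. Since $v$ is centered, $\mathbb Ey(x+v)-y(x)=\mathbb EG(x+v)-G(x)$. By Lemma 5(c) and property (C), the stage changes each $r_i$ by $O(t_{k,i})$. It also replaces $q$ by a vector of spectral norm
$$
O\big(\epsilon_k^{15}+\epsilon_k^3n^{-1/2}\log n\big).
$$
If $k<K$, then $\epsilon_k\ge n^{-1/25}$, and this is at most $\epsilon_k^{14}=\epsilon_{k+1}^7$. So the induction continues. If $k=K$, it is $o(n^{-1/2})$, and hence $|q|_\infty=o(1)$.

The final state is a binary sequence of length $15n$. By (9), property (B) and $|m'|_\infty=o(1)$, it satisfies
$$
\max_{i\in I}|y_i(x)|\lesssim\epsilon_1^{1/16},\qquad |H(x)|_\infty=o(1). \tag{11}
$$

Append the signs $a_j$ at the sites $15n+j$ for $0\le j<N-15n$. The affected columns were unlabelled and now equal $a_j(Z+z^{15})$. At most 14 entries are added, and the entries of $y'(x)$ are $O(\epsilon_1)+o(1)$, so (11) still holds.

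Every margin in the table is at least 1. For small $\epsilon_1$, equation (8) gives $\Delta_i(x)\ge3.6\,n\ge N/5$ for all $i$. This is part (a).

All but $O(\epsilon_1n)$ columns equal $a_jZ$, and $\sum_hZ_h\Phi_h=303$. By (1) and (11),
$$
2E(x)+N^2=\big(303+O(\epsilon_1^{1/16})\big)n^2 .
$$
Thus $F(x)=225/78+O(\epsilon_1^{1/16})$, which gives part (b).

**Counting.** The rounding move of stage 1 makes at least $2\epsilon_1n$ independent binary choices, each with probabilities between $1/4$ and $3/4$. By Lemma 6, it has at least
$$
\tfrac12(4/3)^{2\epsilon_1n}
$$
good outcomes. Every one of them can be completed as above. The columns in $J^1$ are never changed again, so the resulting sequences are distinct. This proves the lower bound in Theorem 1 and parts (a) and (b) of Theorem 2. ∎

### 4.4 LON Sizes: Upper Bound

In this subsection take $n=N$. Put
$$
\phi(x)=G(x)-2x,\qquad \mathcal E(x)=\|\hat x\|_4^4/N^2=|H(x)|_2^2 .
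$$
If $x'$ is a local minimum, (2) gives $|\phi_i(x')|\le-x'_i\phi_i(x')+2|H_{2i}(x')|$. Summing and using (1), we obtain
$$
\sum_{i=0}^{N-1}|\phi_i(x')|\le N\big(2-\mathcal E(x')\big)+2\sqrt{N\mathcal E(x')}. \tag{12}
$$
In particular, $\mathcal E(x')=O(1)$. We show that (12) fails throughout a neighbourhood of a set of positive measure.

Let $x$ be uniform on $\{-1,1\}^N$. The energy has mean $N(N-1)/2$. Its multilinear expansion has $O(N^3)$ nonconstant monomials with bounded coefficients, so its variance is $O(N^3)$. Hence $\mathcal E(x)\to2$ in probability.

Fix a nonzero smooth function $0\le\chi\le1$ supported in $(0,1)$, and put $S=\sum_i\chi(i/N)\phi_i(x)^2$. For $0\le i<N$, the polynomial $\phi_i$ contains at least a constant times $N^2$ distinct cubic monomials, each with coefficient at least $1/N$. Thus $\mathbb ES\gtrsim N$. By (3), $\mathbb ES^2\lesssim N^2$. The Paley–Zygmund inequality gives a constant $\kappa_0>0$ such that $S\ge\kappa_0N$ with probability at least $\kappa_0$.

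Apply (3) and Lemma 3 to the zero state, with $x$ as a column noise of intensity 1. For any fixed $\rho$, there is then a set $\mathcal B$ of measure at least $\kappa_0/2$ on which
$$
S\ge\kappa_0N,\qquad \mathcal E(x)\ge2-o(1),\qquad \|\hat x\|_{24}\lesssim\sqrt N,\qquad \|\phi(x)\|_{1,\rho}\lesssim\sqrt{\log(2/\rho)} .
$$

For $x\in\mathcal B$, take the corresponding splitting $\phi(x)=r+q$ and set $w_i=\chi(i/N)r_i$. We have $|\phi(x)|_2\lesssim\sqrt N$ and $|q|_2\lesssim\rho\sqrt{N\log(2/\rho)}$. Fixing $\rho$ to be a small absolute constant gives
$$
\langle\phi(x),w\rangle\ge\kappa_0N/2,\qquad |w|_\infty\lesssim1,\qquad \|\hat w\|_8\lesssim\|\hat\phi\|_8+\|\hat q\|_\infty\lesssim\sqrt N .
$$

Suppose a local minimum $x'$ lies within Hamming distance $\delta N$ of $x$. Then $\|\hat x'-\hat x\|_2\le2\sqrt{\delta N}$ and $\|\hat x'-\hat x\|_4\lesssim\sqrt N$. Interpolation gives $\|\hat x'-\hat x\|_{24/7}\lesssim\delta^{1/12}\sqrt N$. Since $3\cdot\frac7{24}+\frac18=1$, Hölder's inequality yields
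$$
|\langle\phi(x')-\phi(x),w\rangle|\lesssim\delta^{1/12}N .
$$
For small $\delta$, the left side of (12) is therefore at least $\kappa_1N$, with $\kappa_1>0$ independent of $\delta$.

On the other hand, $\mathcal E$ is convex with gradient $4G/N$. Hence $\mathcal E(x')\ge2-o(1)-O(\sqrt\delta)$, and the right side of (12) is at most $(O(\sqrt\delta)+o(1))N$. This is a contradiction for a sufficiently small constant $\delta$.

So every local minimum is at distance more than $\delta N$ from $\mathcal B$. Since $\mathcal B$ has measure at least $\kappa_0/2$, the bounded differences inequality shows that such points form an exponentially small fraction of the cube. This completes the proof of Theorem 1. ∎

### 4.5 Strength and Shortest Paths

We prove parts (c) and (d) of Theorem 2 for the sequences $x$ of Section 4.3, taking $\epsilon_1$ small in terms of $D$ and $\eta$. Again $n=\lfloor N/15\rfloor$.

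By property (B), all coefficients of $\hat x^2/n$ are $o(1)$, and so are those of $|\hat x|^2/n$ away from multiples of $n$. A bounded number of flips therefore changes $\Delta_i$ by only $o(n)$ at sites in other columns. By part (a), a descent that starts from a bounded perturbation of $x$ never leaves the perturbed columns.

It follows that a path of at most $1/\eta$ edges changes at most $16D/\eta$ entries, and so changes $E$ by $o(N^2)$. By part (b), $E(x)$ is of order $N^2$. By Theorem A and (1), the global minimum is $o(N^2)$. This proves part (d).

For part (c), the table of margins gives
$$
\gamma_h(Z)+\gamma_l(Z)+4c_{h-l}Z_hZ_l\ge6\qquad(0\le h<l\le14). \tag{13}
$$
Indeed, every margin of $Z$ is at least 5. The last term is at least $-4$ except for the pairs $(0,4)$, $(5,9)$ and $(10,14)$, where the left side equals 8, 6 and 8.

Suppose that the perturbed sites lie in distinct columns, each equal to $a_jZ$. Measure energy in units of $4n$. In a column perturbed at position $h$, undoing the flip changes the energy by $-\gamma_h(Z)$. Flipping another position $l$ changes it by $\gamma_l(Z)+4c_{h-l}Z_hZ_l$. Both values hold up to $O(\epsilon_1^{1/16})+o(1)$.

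By (13), the best move always undoes a flip, so the descent returns to $x$. Perturbations of this kind form a fraction $1-O(D\epsilon_1)-o(1)$ of the ball of radius $D$. This proves part (c) and completes Theorem 2. ∎

### 4.6 Basin Sizes

Fix any descent rule, with any fixed way of breaking ties. Its basins partition the cube, so Theorem 1 puts the mean basin size between $\mathrm e^{cN}$ and $2^N\mathrm e^{-cN}$.

For a small constant $\delta>0$, a Hamming ball of radius $\delta N$ has at most $\mathrm e^{cN/2}$ points. The balls of this radius around all local minima thus cover at most a fraction $\mathrm e^{-cN/2}$ of the cube. From every other starting point, any one-flip descent takes more than $\delta N$ steps.

## 5 Conclusions

The exponential growth of the number of LABS optima, previously inferred from finite sizes and from a disordered approximation, holds for all large lengths. The optima are nevertheless exponentially rare, so the mean basin size also grows exponentially. Exponentially many optima resist every flip by an energy of order $N$ and recapture almost all perturbations of a fixed radius.

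The constants produced by the proof are very small. We have not shown that $N^{-1}\log|V_N|$ converges, and the bounds do not approach the measured values between 0.45 and 0.48. Theorem 2 also concerns a constructed family of optima, which need not be typical. Determining the growth rate and the average self-loop weight of the network remain open problems.
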